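# Sharp moment conditions in the spatial functional central limit theorem for particle systems

Claude

*Autonomous unpublished manuscript*

**Abstract:** We find the exact moment conditions for the functional central limit theorem for additive functionals of finite-range particle systems on $\mathbb Z^d$ with a Polish space of local states. For bounded jump rates, a second moment at the terminal time suffices, where Penrose required moments of order greater than eight. We also remove the bound on the rates. Suppose the rates have a finite $p$th moment and the running maximum of the summand has a finite $\gamma$th moment. Then the theorem holds for all such systems if and only if $p>2d$ and $\gamma>2+2d/(p-2d)$. The results apply to spatial birth, death and migration processes with no hard-core constraint.

## 1. Introduction

In an *interacting particle system*, each site of a lattice carries a jump process, and neighbouring processes alter one another's states and rates. If a local observable is summed over a large window, the centred total should evolve approximately as a Gaussian process. Penrose [15, Theorem 3.3] proved such a functional central limit theorem (CLT) for finite-range systems with an arbitrary Polish space of local states. He assumed bounded jump rates and an observable with moments of some order $\gamma>8$. For finite-dimensional convergence he needed $\gamma>2$. Removing the bound on the rates is the first open problem in Section 5.2 of [15].

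We determine the whole range of exponents for which the functional CLT is valid. With bounded rates, the condition on cubes is $\gamma\ge2$, as for independent summands. On general windows, uniform integrability of the squares is enough, and for $d\geq 2$ it cannot be omitted. With rates that have only a $p$th moment, the condition is
$$p>2d,\qquad \gamma>2+\frac{2d}{p-2d}, \tag{1.1}$$
and the theorem fails even on the boundary of this region.

Other functional CLTs are due to Doukhan et al. [8] for finite local state spaces, and to Qi [16] and Onaran et al. [14] for spatial birth-death processes. Recent CLTs allow dependent random sites and initial states [3; 7], or treat finitary factors of independent fields [5]. Trauthwein [17] gives normal approximation for Poisson functionals with moments of order $2+\varepsilon$. To our knowledge, none of these works reaches second moments in the present setting or identifies (1.1). Existence with unbounded rates is known for classes of birth-death processes [1; 9], and for general local states when each site has its own bound on the rate [10].

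Section 2 constructs the system and Section 3 states the limit theorems. Section 4 gives an application and some open problems. The remaining sections contain the proofs.

## 2. A general existence theorem

### 2.1. The general framework

We write $|\cdot|$ for the maximum norm on $\mathbb Z^d$ and also for cardinality. Put $B_r(v)=\{w\in\mathbb Z^d:|w-v|\le r\}$ and $B_r=B_r(0)$. Let $\mathcal B$ be the class of non-empty finite subsets of $\mathbb Z^d$. Fix $\tau>0$, and for functions on $[0,\tau]$ put $\|f\|=\sup_t|f(t)|$. Constants $C$ may change from line to line.

Let $X$ be a Polish space, and let $\mathcal N\subseteq B_\ell$ be a symmetric set containing $0$, where $\ell\geq1$. Put $\mathcal N_v=v+\mathcal N$ and $\mathcal N^+=\mathcal N+\mathcal N$. For $x\in X^{\mathbb Z^d}$, put $x[v]=(x(v+w))_{w\in\mathcal N}$.

Let $\alpha(x,dy)$ be a kernel on $X^{\mathcal N}$ whose total mass $\alpha(x)$ is finite but possibly unbounded. Site $v$ replaces $x[v]$ by $y$ at rate $\alpha(x[v],dy)$. Choose a measurable $\psi$ such that, for $\vartheta$ uniform on $[0,1]$, $\psi(x,\vartheta)$ has law $\alpha(x,\cdot)/\alpha(x)$ whenever $\alpha(x)>0$ [13, Lemma 3.22].

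We use a graphical construction, as in [9; 11; 15]. The *input* consists of $X$-valued variables $\zeta_v$ with common law $\nu$, and unit Poisson processes $\mathcal P_v$ on $(0,\tau]\times(0,\infty)\times[0,1]$, all independent. For $A\subseteq\mathbb Z^d$, an *$A$-solution* is a process $(\xi_t)_{t\le\tau}$ adapted to the completed filtration of the input, with the following properties.

- $\xi_0=\zeta$, and each coordinate is a right-continuous step function with finitely many jumps.
- Call $(t,z,\vartheta)\in\mathcal P_v$ *accepted* if $v\in A$ and $z\le\alpha(\xi_{t-}[v])$. At an accepted point, $\xi_t[v]=\psi(\xi_{t-}[v],\vartheta)$.
- No other changes occur.

For $A\in\mathcal B$ these rules define a unique process $\xi^A$, up to a possible explosion. For $1\le p<\infty$, condition $(\mathrm R_p)$ requires that no $\xi^A$ explodes on $[0,\tau]$ and that
$$\sup_{0\in A\in\mathcal B}E\int_0^\tau\alpha(\xi_t^A[0])^p\,dt<\infty .$$
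Condition $(\mathrm R_\infty)$ requires $\alpha$ to be bounded. This is the assumption of [15].

### 2.2. Existence and uniqueness

**Theorem 2.1.** *Suppose $(\mathrm R_p)$ holds with $d<p<\infty$. There is an almost surely unique $\mathbb Z^d$-solution $\xi$ with $\sup_vE\int_0^\tau\alpha(\xi_t[v])^pdt<\infty$. It is stationary under spatial shifts. If $B_{2r}(v)\subseteq A\in\mathcal B$ and $r\ge1$, then $\xi^A$ and $\xi$ agree on $B_r(v)\times[0,\tau]$ with probability at least $1-Cr^{d-p}$.*

We also write $\xi^{\mathbb Z^d}$ for $\xi$. For bounded rates it is the process constructed in [15].

## 3. Spatial limit theorems

### 3.1. Further assumptions and definitions

Let $H:X^{\mathcal N}\to\mathbb R$ be measurable, and put
$$Y_v^A(t)=H(\xi^A_t[v]),\qquad Y_v(t)=H(\xi_t[v]).$$
For $1\le\gamma<\infty$, condition $(\mathrm H_\gamma)$ is
$$\sup_{0\in A\in\mathcal B}E\|Y_0^A\|^\gamma<\infty,$$
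and $(\mathrm H_\infty)$ says that $H$ is bounded. For bounded rates, $(\mathrm H_\gamma)$ is equivalent to the same bound at the single time $\tau$; see (6.8).

Let $A_n\in\mathcal B$ satisfy
$$|A_n\setminus(A_n+z)|/|A_n|\to0\qquad\text{for every }z\in\mathbb Z^d. \tag{3.1}$$
When $\mathcal N$ generates $\mathbb Z^d$, this is condition (3.4) of [15]. We do not need condition (3.5) of that paper.

Writing $\bar Z=Z-EZ$, define
$$U_n=|A_n|^{-1/2}\sum_{v\in A_n}\bar Y_v^{A_n},\qquad V_n=|A_n|^{-1/2}\sum_{v\in A_n}\bar Y_v,$$
$$\sigma(s,t)=\sum_{z\in\mathbb Z^d}\operatorname{Cov}(Y_0(s),Y_z(t)). \tag{3.2}$$
The notation $U_n\Rightarrow\Gamma$ means that (3.2) converges absolutely and that $U_n$ converges weakly in $D[0,\tau]$ to a centred Gaussian process $\Gamma$ with continuous paths and covariance $\sigma$. The same convention applies to $V_n$.

### 3.2. Limit theorems

**Theorem 3.1.** (Bounded rates) *Suppose $(\mathrm R_\infty)$ holds.*

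*(a) If $E[Y_0(\tau)^2]<\infty$, then $V_n\Rightarrow\Gamma$.*

*(b) If the variables $Y_0^A(\tau)^2$, $0\in A\in\mathcal B$, are uniformly integrable, then $U_n\Rightarrow\Gamma$ and the covariances of $U_n$ converge to $\sigma$.*

*(c) If these variables merely have bounded means, then $U_n\Rightarrow\Gamma$ for the cubes $A_n=B_n$.*

**Theorem 3.2.** (Unbounded rates) *Suppose $(\mathrm R_p)$ and $(\mathrm H_\gamma)$ hold, where $p<\infty$ and $\gamma\le\infty$ satisfy (1.1). Then $U_n\Rightarrow\Gamma$ and $V_n\Rightarrow\Gamma$. The covariances of both converge to $\sigma$, and $E\|U_n-V_n\|^2\to0$.*

**Theorem 3.3.** (Optimality) *(a) Let $d\ge1$, $p,\gamma\in[1,\infty]$ and $A_n=B_n$. Then $U_n\Rightarrow\Gamma$ for every system and observable satisfying $(\mathrm R_p)$ and $(\mathrm H_\gamma)$ if and only if*
$$p=\infty\ \text{ and }\ \gamma\ge2,\qquad\text{or}\qquad 2d<p<\infty\ \text{ and }\ \gamma>2+\frac{2d}{p-2d}.$$
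*In all other cases there is an example, with $X$ countable, in which $(\|U_n\|)$ is not tight.*

*(b) For $d\ge2$, Theorem 3.1(c) does not extend to all sequences satisfying (3.1).*

### 3.3. Remarks

1. The usual covariance estimates for mixing fields use Hölder's inequality and need $\gamma>2$, as in [4; 15]. Theorem 3.1 rests instead on an analogue of Kolmogorov's inequality, valid for bounded rates and finite $W\subseteq A$:
$$E\Big\|\sum_{v\in W}\bar Y_v^A\Big\|^2\le C\sum_{v\in W}E[Y_v^A(\tau)^2]. \tag{3.3}$$
Here $C$ depends only on $d$, $\mathcal N$, $\tau$ and $\sup\alpha$. The main new step is Lemma 6.4.

2. For $1<p<\infty$, condition $(\mathrm R_p)$ and the fixed-time bound $\sup_{A\ni0,\,t\le\tau}E|Y_0^A(t)|^\beta<\infty$ imply $(\mathrm H_\gamma)$ with $\gamma=\beta(1-1/p)$. Indeed, $\|Y\|^\gamma$ is at most $|Y(\tau)|^\gamma$ plus the sum of $|Y(t-)|^\gamma$ over the jump times, and Hölder's inequality bounds the compensator of this sum. So if the rates have all moments, fixed-time moments of any order above two suffice.

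## 4. Examples and discussion

### 4.1. Spatial birth, death and migration processes

**Corollary 4.1.** *Let $\mu:X\to[0,\infty)$ be measurable, with all moments finite under $\nu$. Suppose that $\alpha(x)\le c(1+\sum_{w\in\mathcal N}\mu(x(w)))$, and that no jump raises $\mu$ at any site by more than $c$. Then the conclusions of Theorems 2.1 and 3.2 hold whenever $|H(x)|$ is bounded by a polynomial in $\sum_w\mu(x(w))$.*

*Proof.* Fix $q\ge1$ and $A\in\mathcal B$, and stop $\xi^A$ at its $j$th accepted point. For the stopped process put
$$\varphi(t)=\sup_vE\sup_{s\le t}\big(1+\mu(\xi^A_s(v))\big)^q<\infty .$$
A jump raises $(1+\mu(\xi^A(v)))^q$ by at most $C(1+\mu(\xi^A(v)))^{q-1}$. Jumps affecting $v$ occur at rate at most $C\sum_{w\in v+\mathcal N^+}(1+\mu(\xi^A(w)))$. Hölder's inequality gives $\varphi(t)\le\varphi(0)+C\int_0^t\varphi$, so $\varphi(\tau)$ is bounded uniformly in $A$ and $j$.

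In particular the expected number of accepted points is bounded in $j$, which excludes explosion. Letting $j\to\infty$ gives $(\mathrm R_p)$ and $(\mathrm H_\gamma)$ for all finite $p$ and $\gamma$. ∎

For the marked point processes of [15, Section 4.1], let $\mu$ count the points in a unit cube. The corollary applies when the death and migration rates *per particle* are bounded and each event displaces boundedly many particles. The initial configuration may be empty or Poisson, for example, and no hard-core constraint is needed.

### 4.2. Open problems

We retain finite range and independent initial states throughout, and it would be interesting to relax either. Also, for finite $p$, Theorem 3.3 concerns moments of the running maximum. We do not know the exact threshold when only fixed-time moments are assumed; Remark 2 gives a sufficient condition.

## 5. Proof of Theorem 2.1

**Lemma 5.1.** *Let $r\ge1$. Let $\eta$ be an $A$-solution and $\eta'$ an $A'$-solution, where $A\cap B_{2r}(v)=A'\cap B_{2r}(v)$. Suppose that*
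$$E\int_0^\tau\big(\alpha(\eta_t[u])^p+\alpha(\eta'_t[u])^p\big)\,dt\le K\qquad\text{for } u\in A\cap B_{2r}(v).$$
*Then the probability that $\eta$ and $\eta'$ differ somewhere on $B_r(v)\times[0,\tau]$ is at most $Ce^{-r/4}+CKr^{d-p}$. For bounded rates it is at most $Ce^{-r/4}$.*

*Proof.* Take $v=0$. Let $\rho(t)$ be the largest rate at time $t$ at a site of $A\cap B_{2r}$, in either process. Let $D_t$ consist of the sites outside $B_{2r-\ell}$, together with those at which the processes have differed by time $t$. Put $F_t=\sum_{w\in D_t}e^{-|w|}$. Then $F$ is bounded and $F_0\le Ce^{-3r/2}$.

The set $D$ can grow only at a point $(t,z,\vartheta)\in\mathcal P_u$ with $u\in B_{2r}$, $z\le\rho(t-)$ and $\mathcal N_u\cap D_{t-}\ne\emptyset$. It then grows by a subset of $\mathcal N_u$. So the compensator of $F$ has density at most $\kappa\rho F$, where $\kappa=|\mathcal N|^2e^{2\ell}$. Hence $F_t\exp(-\kappa\int_0^t\rho)$ is a supermartingale.

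A disagreement in $B_r$ forces $F_\tau\ge e^{-r}$. Its probability is therefore at most
$$F_0e^{5r/4}+P\Big[\kappa\int_0^\tau\rho>r/4\Big]\le Ce^{-r/4}+Cr^{-p}E\int_0^\tau\rho^p .$$
The last expectation is at most $K|B_{2r}|$. For bounded rates, the probability on the left vanishes for large $r$. ∎

*Proof of Theorem 2.1.* By Lemma 5.1 and the Borel–Cantelli lemma, almost surely $\xi^{B_{2^{k+1}}}$ and $\xi^{B_{2^{k+2}}}$ agree on $B_{2^k}\times[0,\tau]$ for all large $k$. Their limit $\xi$ is a $\mathbb Z^d$-solution because the defining rules are local. It satisfies the moment bound by Fatou's lemma.

Lemma 5.1 gives the stated approximation and, on letting $r\to\infty$, uniqueness. By uniqueness the construction commutes with shifts of the input, which gives stationarity. ∎

Fatou's lemma also transfers each of our moment conditions from $Y_0^A$ to $Y_0$.

## 6. Proof of the limit theorems

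Throughout this section, $A$ is finite or equal to $\mathbb Z^d$, and $W$ is a finite subset of $A$.

Call a sequence $(S_n)$ of centred processes *good* if its covariances converge pointwise and it converges weakly in $D[0,\tau]$ to a continuous centred Gaussian process with the limiting covariance. We use the following standard approximation principle.

> If for every $\varepsilon>0$ there is a good sequence $(S_n')$ with $\limsup_nE\|S_n-S'_n\|^2\le\varepsilon$, then $(S_n)$ is good.

Indeed, the limiting covariances of the approximants are Cauchy as $\varepsilon\to0$. This gives convergence of the covariances and finite-dimensional laws of $S_n$. The modulus of continuity of $S_n$ exceeds that of $S_n'$ by at most $2\|S_n-S'_n\|$, which gives tightness with continuous limits [2, Theorem 15.5].

### 6.1. Unbounded rates

**Lemma 6.1.** *Let $Z_1,\dots,Z_m$ be independent right-continuous step processes with $E\|Z_i\|<\infty$, and let $J_i$ be the number of jumps of $Z_i$. For $\theta>0$ and $q\in\{2,4\}$,*
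$$E\Big\|\sum_i\bar Z_i\Big\|^q\le C_\theta\,E\Big[\Big(\sum_i\|Z_i\|^2(1+J_i)^\theta\Big)^{q/2}\Big].$$

*Proof.* By symmetrization it suffices to bound $\sum_i\varepsilon_iZ_i$, where the $\varepsilon_i$ are independent uniform signs. Condition on the $Z_i$. Put $I_j=\{i:2^j\le1+J_i<2^{j+1}\}$ and $s_j^2=\sum_{i\in I_j}\|Z_i\|^2$. For $s<t$,
$$\varrho_j(s,t)^2:=\sum_{i\in I_j}(Z_i(t)-Z_i(s))^2\le g(t)-g(s),$$
where $g(t)=4\sum_{i\in I_j}\|Z_i\|^2\,\#\{\text{jumps of }Z_i\text{ by time }t\}\le2^{j+3}s_j^2$.

So $[0,\tau]$ has $\varrho_j$-diameter at most $2s_j$, and its covering number at radius $us_j$ is at most $1+2^{j+3}u^{-2}$. Dudley's entropy bound [18, Section 2.2] shows that the conditional $L^q$ norm of $\|\sum_{i\in I_j}\varepsilon_iZ_i\|$ is at most
$$Cs_j+Cs_j\int_0^2\sqrt{\log(2+2^{j+3}u^{-2})}\,du\le Cs_j\sqrt{j+1}.$$
Finally, $\sum_js_j\sqrt{j+1}\le C_\theta(\sum_j2^{j\theta}s_j^2)^{1/2}$ by the Cauchy–Schwarz inequality. ∎

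Now assume the hypotheses of Theorem 3.2. By (1.1),
$$\delta:=(p-d)(1-2/\gamma)-d>0 .$$
Put $\theta=\delta/(2p)$, so that $q:=2/(1-\theta)<\gamma$. For $v\in A$ and $k\ge0$, put $Y_v^{A,k}=Y_v^{A\cap B_{2^k}(v)}$. This process depends only on the input in $B_{2^k+\ell}(v)$. Its expected number of jumps is bounded, by $(\mathrm R_p)$. Lemma 5.1 gives
$$P[Y_v^{A,k}\not\equiv Y_v^A]\le C2^{-k(p-d)}. \tag{6.1}$$

**Lemma 6.2.** *Uniformly in $A$, $W$ and $k$,*
$$E\Big\|\sum_{v\in W}(\bar Y_v^A-\bar Y_v^{A,k})\Big\|^2\le C|W|2^{-k\delta/2},\qquad E\Big\|\sum_{v\in W}\bar Y_v^{A,k}\Big\|^2\le C|W|.$$

*Proof.* Let $\Delta_v=Y_v^{A,k+1}-Y_v^{A,k}$. By (6.1), $(\mathrm H_\gamma)$ and Hölder's inequality,
$$(E\|\Delta_v\|^q)^{2/q}\le C2^{-k(p-d)(1-\theta-2/\gamma)}. \tag{6.2}$$
Partition $\mathbb Z^d$ into cubes $Q$ of side $2^k$, and put $Z_Q=\sum_{v\in Q\cap W}\Delta_v$. The number $J_Q$ of jumps of $Z_Q$ has mean at most $C2^{kd}$. Hence
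$$\begin{aligned}E[\|Z_Q\|^2(1+J_Q)^\theta]&\le(E\|Z_Q\|^q)^{2/q}(1+EJ_Q)^\theta\\&\le C|Q\cap W|\,2^{kd}\,2^{-k(p-d)(1-\theta-2/\gamma)}\,2^{kd\theta}\\&=C|Q\cap W|\,2^{-k\delta/2}.\end{aligned}$$
The cubes fall into a number of classes, bounded in $k$, within each of which the $Z_Q$ are independent. Lemma 6.1 therefore gives $E\|\sum_{v\in W}\bar\Delta_v\|^2\le C|W|2^{-k\delta/2}$.

As in (6.2), $E\|Y_v^{A,k}-Y_v^A\|^2\to0$. Summing over scales by Minkowski's inequality proves the first bound. The second follows for $k=0$ by applying Lemma 6.1 in the same way to the $Y_v^{A,0}$, and then for all $k$ from the first bound. ∎

**Lemma 6.3.** *Fix $k$ and put $Z_v=Y_v^{\mathbb Z^d,k}$. The sequence $S_n=|A_n|^{-1/2}\sum_{v\in A_n}\bar Z_v$ is good.*

*Proof.* The field $(Z_v)$ is stationary and has finite range of dependence, so it splits into finitely many classes of independent processes. Let $J_v$ be the number of jumps of $Z_v$. We have $E[\|Z_0\|^2(1+J_0)^\theta]<\infty$. By Lemma 6.1 and the approximation principle, we may therefore replace $Z_v$ by $Z_v\mathbf 1\{\|Z_v\|+J_v\le K\}$.

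The covariances converge by (3.1). The finite-dimensional laws converge by the CLT for bounded fields with finite range of dependence (see, e.g., [6]).

The expected number of jumps of $Z_0$ defines a finite measure on $[0,\tau]$ without atoms. Given $m$, choose $0=t_0<\dots<t_m=\tau$ so that $Z_0$ jumps in each $(t_{j-1},t_j]$ with probability at most $C/m$. Lemma 6.1 with exponent $4$, applied to the increments on each interval, gives
$$E\max_j\sup_{t_{j-1}\le t\le t_j}|S_n(t)-S_n(t_{j-1})|^4\le Cm\Big(\frac1{m^2}+\frac1{m|A_n|}\Big).$$
Letting $n\to\infty$ and then $m\to\infty$ proves tightness, with continuous limits. ∎

*Proof of Theorem 3.2.* For fixed $k$, we have $Y_v^{A_n,k}=Y_v^{\mathbb Z^d,k}$ for all but $o(|A_n|)$ sites $v\in A_n$. By the two bounds of Lemma 6.2, both $\limsup_nE\|U_n-S_n\|^2$ and $\limsup_nE\|V_n-S_n\|^2$ are at most $C2^{-k\delta/2}$. So $(U_n)$ and $(V_n)$ are good, and $E\|U_n-V_n\|^2\to0$.

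For large $|z|$, choose the largest $k$ with $2^k+\ell<|z|/2$. Then $Y_0^{\mathbb Z^d,k}$ and $Y_z^{\mathbb Z^d,k}$ are independent. By (6.1) and Hölder's inequality,
$$|\operatorname{Cov}(Y_0(s),Y_z(t))|\le C|z|^{-(p-d)(1-2/\gamma)}=C|z|^{-d-\delta}.$$
Thus (3.2) converges absolutely. By dominated convergence,
$$\operatorname{Cov}(V_n(s),V_n(t))=\sum_z\frac{|A_n\cap(A_n+z)|}{|A_n|}\operatorname{Cov}(Y_0(s),Y_z(t))\to\sigma(s,t). \tag{6.3}$$
This identifies the limit. ∎

### 6.2. Bounded rates

Suppose $\alpha\le c$. Call a point $(t,z,\vartheta)\in\mathcal P_u$ with $z\le c$ a *ring* at $(u,t)$. No other points matter. Regard $\zeta_u$ as input located at $(u,0)$. Put $\mathcal K=\mathcal N^++\mathcal N^+$, and call $(u+\mathcal K)\times[0,t)$ the *column* of $(u,t)$.

We explore backwards in time from a site $v$. Put $(u_0,t_0)=(v,\tau)$, and write $K_i$ for the column of $(u_i,t_i)$. Let $(u_{i+1},t_{i+1})$ be the latest ring before time $t_i$ in $K_0\cup\dots\cup K_i$, and stop when there is none. Let $n_v$ be the number of rings found, and put
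$$R_v=\bigcup_{i=0}^{n_v}K_i,\qquad C_v=\bigcup_{i=0}^{n_v}(u_i+\mathcal K).$$
The rings found are exactly the rings in $R_v$.

After $i$ rings, the next is found at rate at most $c|\mathcal K|(i+1)$. So $1+n_v$ is dominated by a Yule process at time $\tau$, and has geometric tails. We can therefore fix $\lambda>1$ with
$$E[\lambda^{n_0}|C_0|]<\infty. \tag{6.4}$$
Since $C_v\subseteq B_{4\ell(n_v+1)}(v)$, the event $\mathcal E_{vw}=\{R_v\cap R_w\ne\emptyset\}$ satisfies
$$P[\mathcal E_{vw}]\le Ce^{-|v-w|/C}. \tag{6.5}$$

Let $\mathcal F_v$ be generated by $R_v$ and the input in it. The column of a ring contains the initial states of the sites that the ring reads, and all earlier rings that can alter those sites. By induction forwards in time, $\mathcal F_v$ determines the path of $\xi^A$ at every site of $v+\mathcal N^++\mathcal N$.

**Lemma 6.4.** *If $f_v$ and $g_v$ are square integrable and $\mathcal F_v$-measurable for each $v\in W$, then*
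$$\sum_{v,w\in W}|\operatorname{Cov}(f_v,g_w)|\le C\Big(\sum_{v\in W}Ef_v^2\Big)^{1/2}\Big(\sum_{w\in W}Eg_w^2\Big)^{1/2}.$$

*Proof.* The argument is a Schur test with the random weights $\lambda^{n_v}$.

Fix $v$. Replace the input in $R_v$ by that of an independent copy, and mark quantities computed from the new input with a tilde. By the strong Markov property in reversed time, given $\mathcal F_v$ the input outside $R_v$ has its unconditional law. So the new input has the original law and is independent of $\mathcal F_v$.

If either $R_w$ or $\tilde R_w$ misses $R_v$, the two explorations from $w$ coincide. Hence $\mathcal E_{vw}=\{R_v\cap\tilde R_w\neq\emptyset\}$, and $g_w=\tilde g_w$ off this event. It follows that
$$\begin{aligned}|\operatorname{Cov}(f_v,g_w)|&=|E[f_v(g_w-\tilde g_w)\mathbf 1_{\mathcal E_{vw}}]|\\&\le E[|f_vg_w|\mathbf 1_{\mathcal E_{vw}}]+\big(Ef_v^2\,Eg_w^2\,P[\mathcal E_{vw}]\big)^{1/2}.\end{aligned}$$
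By (6.5), the sum of the last terms satisfies the required bound.

On $\mathcal E_{vw}$, let $I$ be the least $i$ such that the column $K_i$ of $R_v$ meets $\tilde R_w$. We claim that
$$n_w\le\tilde n_w+n_v-I. \tag{6.6}$$
Each ring of $R_w$ ends a chain of rings, the first lying in the column of $(w,\tau)$ and each of the others in the column of its predecessor. A chain that enters $R_v$ stays there. So a ring of $R_w\setminus R_v$ has its whole chain outside $R_v$, and is also a ring of $\tilde R_w$. There are at most $\tilde n_w$ such rings.

Now suppose that the $j$th ring of $R_v$ lies in $R_w$. The first ring of its chain to lie in $R_v$ has some index $j'\le j$. Its location belongs to $\tilde R_w$, since its predecessors were not resampled. It also belongs to $K_i$ for some $i<j'$. Hence $j>I$. There are at most $n_v-I$ such indices, which proves (6.6).

By translation invariance, $\sum_wE[\lambda^{n_w}\mathbf 1\{u\in C_w\}]=E[\lambda^{n_0}|C_0|]$ for every $u$. So (6.6), independence and (6.4) give
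$$\begin{aligned}\sum_wE[\lambda^{n_w-n_v}\mathbf 1_{\mathcal E_{vw}}\mid\mathcal F_v]&\le\sum_{i=0}^{n_v}\lambda^{-i}\sum_{u\in u_i+\mathcal K}\sum_wE[\lambda^{\tilde n_w}\mathbf 1\{u\in\tilde C_w\}]\\&\le\frac{\lambda|\mathcal K|}{\lambda-1}E[\lambda^{n_0}|C_0|]\le C.\end{aligned} \tag{6.7}$$
Finally, by the Cauchy–Schwarz inequality, $\sum_{v,w}E[|f_vg_w|\mathbf 1_{\mathcal E_{vw}}]$ is at most
$$\Big(\sum_{v,w}E[f_v^2\lambda^{n_w-n_v}\mathbf 1_{\mathcal E_{vw}}]\Big)^{1/2}\Big(\sum_{v,w}E[g_w^2\lambda^{n_v-n_w}\mathbf 1_{\mathcal E_{vw}}]\Big)^{1/2}.$$
Apply (6.7) to each factor. ∎

The next step uses the martingale decomposition familiar from fluctuation theory, as in Holley and Stroock [12].

**Lemma 6.5.** *The maximal inequality (3.3) holds.*

*Proof.* Assume its right side is finite. Let $T_0=0$, and let $T_1<T_2<\cdots$ be the times of the rings in $v+\mathcal N^+$, completed by $+\infty$. The process $Y_v^A$ is constant between these times. Given the past at $T_j\le\tau$, the probability that $T_{j+1}>\tau$ is at least $e^{-c\tau|\mathcal N^+|}$. Summing over the disjoint events $\{T_j\le\tau<T_{j+1}\}$ gives, for every finite $\gamma>0$,
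$$E\|Y_v^A\|^\gamma\le E\sum_{j:T_j\le\tau}|Y_v^A(T_j)|^\gamma\le e^{c\tau|\mathcal N^+|}E|Y_v^A(\tau)|^\gamma. \tag{6.8}$$
Let $q_v$ be the expected sum of the squared jumps of $Y_v^A$. By (6.8),
$$E[Y_v^A(0)^2]+q_v\le CE[Y_v^A(\tau)^2].$$

Compensating the jumps, write
$$Y_v^A(t)=Y_v^A(0)+M_v(t)+\int_0^tb_v(s)\,ds,$$
where $M_v$ is a square-integrable martingale. Here $b_v(s)$ is the sum, over $u\in A\cap(v+\mathcal N^+)$, of the change in $Y_v^A$ caused by a jump at $u$, integrated against $\alpha(\xi_s^A[u],\cdot)$. It depends only on sites of $v+\mathcal N^++\mathcal N$, so it is $\mathcal F_v$-measurable. By the Cauchy–Schwarz inequality, $E\int_0^\tau b_v^2\le c|\mathcal N^+|q_v$.

A ring changes at most $|\mathcal N^+|$ of the $Y_v^A$. So Doob's inequality gives $E\|\sum_{v\in W}M_v\|^2\le4|\mathcal N^+|\sum_{v\in W}q_v$. Lemma 6.4 gives $\operatorname{Var}\sum_{v\in W}Y_v^A(0)\le C\sum_{v\in W}E[Y_v^A(0)^2]$, and also
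$$E\sup_{t\le\tau}\Big|\int_0^t\sum_{v\in W}\bar b_v(s)\,ds\Big|^2\le\tau\int_0^\tau\operatorname{Var}\sum_{v\in W}b_v(s)\,ds\le C\sum_{v\in W}q_v .$$
These three bounds yield (3.3). ∎

*Proof of Theorem 3.1.* Each of the three hypotheses implies $E\|Y_0\|^2<\infty$, by Fatou's lemma and (6.8). Apply Lemma 6.4 to $f_v=Y_v(s)$ and $g_v=Y_v(t)$ with $W=B_n$. Dividing by $|B_n|$ and letting $n\to\infty$ shows that (3.2) converges absolutely. Hence (6.3) holds.

(a) Theorem 3.2 applies to $H\mathbf 1\{|H|\le K\}$. By (3.3), the remainder contributes to $V_n$ a process whose squared norm has mean at most $CE[Y_0(\tau)^2\mathbf 1\{|Y_0(\tau)|>K\}]$. This tends to zero as $K\to\infty$, so $(V_n)$ is good.

(b) By uniform integrability and (3.3), the contribution of the remainder to $U_n$ is also small, uniformly in $n$. Theorem 3.2 for the truncated observable then gives $E\|U_n-V_n\|^2\to0$.

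(c) Put $r=\lfloor\sqrt n\rfloor$. For large $n$ and $v\in B_{n-2r}$, Lemma 5.1 and (6.8) give $E\|Y_v^{B_n}-Y_v\|\le Ce^{-r/8}$. The other $o(n^d)$ sites make a negligible contribution to both $U_n$ and $V_n$, by (3.3). Thus $E\|U_n-V_n\|\to0$, and (a) completes the proof. ∎

## 7. Proof of Theorem 3.3

### 7.1. Proof of part (a)

Sufficiency follows from Theorems 3.1(c) and 3.2. If $p=\infty$ and $\gamma<2$, take $\alpha=0$, $X=\mathbb Z$ and $H(x)=x(0)$, with $\nu$ symmetric, of finite $\gamma$th moment and infinite variance. Then $U_n(0)$ is not tight.

The conditions weaken as $p$ and $\gamma$ decrease. So it remains to give an example for
$$2d\le p<\infty,\qquad\gamma=\frac{2(p-d)}{p-2d},$$
where $\gamma=\infty$ if $p=2d$. By rescaling time we may take $\tau=2$. In the example, rare seeds broadcast a long list of signs to a large cube, whose sites then display those signs nearly simultaneously.

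**The system.** Take $\mathcal N=B_1$. For $i\ge1$ put
$$m_i=i\,2^{2\cdot4^i},\qquad r_i=2^{k_i},\qquad\pi_i=2^{-i}r_i^{-p},\qquad a_i=r_i^{p/2-d}.$$
The integers $k_i$ are so large that $r_i\ge100\cdot8^i$ and $m_ik_i\le r_i^{1/2}$. One further requirement appears below. Note that $\sum_i\pi_ir_i^d\le1/100$.

A local state is a finite multiset of tokens, from a countable set. Tokens evolve independently, and the rate of a site is the sum of the rates of its tokens. Initially each site is a *seed of type $i$* with probability $\pi_i$, and is empty if it is not a seed. A seed of type $i$ has $m_i$ independent uniform signs, which all its descendants inherit.

Fix a type and drop the index $i$. A seed holds $2^d$ *messengers* of level $k-1$, one for each direction $e\in\{0,1\}^d$. A messenger of level $j$ makes $2^j$ steps $x\mapsto x+e$, each at rate
$$\rho_j=b\,r\,2^{-3(k-j)/4},\qquad b=\sum_{h\ge1}2^{-h/4}.$$
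At its last step it is replaced by $2^d$ messengers of level $j-1$, one for each direction, or by a *lamp* if $j=0$. A lamp does not move. It passes through $mk$ stages, each at rate $mk$, and then disappears. During its $l$th run of $k$ stages it shows the $l$th sign.

When all sites are active, a seed at $s$ sends exactly one lamp to each site of its cube $s+[0,r)^d$. The birth time of each lamp has mean $b^{-1}\sum_{h=1}^k2^{-h/4}$. Its variance is at most $r^{-1/4}$, since $\rho_j\ge r^{1/4}$. By Chebyshev's inequality we can take $k$ so large that, for each $l\le m$, a given lamp is showing its $l$th sign at time
$$t_l=1+(l-\tfrac12)/m$$
with probability at least $49/50$.

If the central site holds exactly one lamp, of type $i$ say, let $H$ be $a_i$ times the sign shown. Otherwise let $H=0$.

**The moment conditions.** In $\xi^A$, tokens freeze on leaving $A$. So the tokens inside $A$ can be coupled to form a subset of those in the free evolution, where all sites are active.

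In the free evolution, let $\Lambda_s(x,t)$ be the total rate at $(x,t)$ of the tokens descended from $s$. A seed has at most $2^{d(k-j)}$ messengers of level $j$. At most $2^d$ of these share a site, because different sibling groups stay in different dyadic cubes. Since $d/p\le1/2$,
$$\Big(\sum_x\Lambda_s(x,t)^p\Big)^{1/p}\le2^d\sum_{j<k}\rho_j2^{d(k-j)/p}+mk\,r^{d/p}\le Cr .$$
By translation invariance, $\sum_sE\Lambda_s(0,t)^p\le C\sum_i\pi_ir_i^p\le C$. Non-zero rates are at least $1$, so also $\sum_sE\Lambda_s(0,t)\le C$. Rosenthal's inequality for independent non-negative variables,
$$E\Big(\sum_s\Lambda_s\Big)^p\le C_p\Big[\Big(\sum_sE\Lambda_s\Big)^p+\sum_sE\Lambda_s^p\Big],$$
now gives $(\mathrm R_p)$.

If $p=2d$, then $|H|\le1$. Otherwise $a_i^\gamma=r_i^{p-d}$, and $E\|Y_0^A\|^\gamma\le\sum_i\pi_ir_i^da_i^\gamma=1$. So $(\mathrm H_\gamma)$ holds. By symmetry of the signs, every $Y_v^A(t)$ has mean zero.

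**Failure of tightness.** Choose $n=n_i$ with $\pi_i|B_n|\sim4^i$. With probability tending to one as $i\to\infty$, the seeds of type $i$ in $B_n$ have the following properties.

- Their number $L$ lies in $[4^i/2,\,2\cdot4^i]$.
- Their cubes are disjoint and contained in $B_n$. (The expected number of violations is $O(4^i/r_i)$.)
- For some $l\le m_i$, all their $l$th signs are positive. (Given the first property, this fails with probability $(1-2^{-L})^{m_i}\le e^{-i}$.)

Condition on such a configuration of type $i$ seeds and signs, and take the least such $l$. Consider a site in one of the $L$ cubes. The conditional probability that it lies in the cube of a seed of another type is at most $2\sum_j\pi_jr_j^d\le1/50$. So, with probability at least $24/25$, at time $t_l$ it holds just one lamp, of type $i$, showing the $l$th sign.

By Markov's inequality, with probability at least $21/25$ this holds at three quarters or more of these sites. The lamps of type $i$ then contribute at least
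$$\tfrac12La_ir_i^d\ge4^{i-1}r_i^{p/2}$$
to $\sum_{v\in B_n}Y_v^{B_n}(t_l)$. The contribution of the other types is symmetric, given everything except their signs. It is therefore non-negative with conditional probability at least $1/2$.

Since $|B_n|^{1/2}\sim8^{i/2}r_i^{p/2}$, we obtain $P[\|U_{n_i}\|\ge2^{i/2}/5]\ge1/3$ for all large $i$. ∎

### 7.2. Proof of part (b)

Take $\tau=1$, $\mathcal N=B_1$ and $\alpha\equiv1$. Choose $k_0\geq1$ so that
$$\varepsilon:=\sum_{k\ge k_0}4(2k+1)^de^{-k/4}<2^{-d}.$$
Let $\mathcal Q$ be the family of cubes $Q=B_{2k}(z)$ with $k\ge k_0$ and $z\in B_k$. For each $Q$, fix a closed nearest-neighbour path in $Q$ that starts at $0$ and visits every site of $Q$. Its length is some $n_Q\ge k$. Fix positive probabilities $\pi_Q$ summing to one.

Each site $v$ starts with one token, carrying a label $Q$ with probability $\pi_Q$ and an independent uniform sign. The token travels twice round the path translated by $v$, taking one step whenever its current site rings. It is then *finished* and rests at $v$. Every site also records whether it has rung. Before each step of its second lap, the token is deleted if a neighbouring site outside $v+Q$ has rung.

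Let $P_Q$ be the probability that a Poisson variable of mean one is at least $2n_Q$. At a site holding a single finished token, with label $Q$, let $H$ be its sign times $(\pi_QP_Q)^{-1/2}$. Otherwise let $H=0$. The variables $Y_v^A(1)$ are centred and uncorrelated, with
$$E[Y_0^A(1)^2]=\sum_Qs_Q(A),$$
where $P_Qs_Q(A)$ is the probability that a token at $0$ with label $Q$ finishes by time $1$. Clearly $s_Q(A)\le1$, $s_Q(Q)=1$, and $s_Q(A)=0$ unless $Q\subseteq A$.

Suppose that $Q=B_{2k}(z)\subseteq A$ and that at least $k$ sites of $A\setminus Q$ neighbour $Q$. Ignoring deletion, the step times form a unit Poisson process independent of the clocks outside $Q$. Given that $2n_Q$ steps occur by time $1$, their joint density is at most $e$ times that of uniform order statistics. By Hoeffding's inequality, the first lap ends by time $1/4$ with conditional probability at most $e^{1-n_Q/4}$. If it ends later, finishing requires that none of the $k$ outside sites rings by time $1/4$. Hence
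$$s_Q(A)\le e^{1-n_Q/4}+e^{-k/4}\le4e^{-k/4}. \tag{7.1}$$

For $A=\mathbb Z^d$ this gives $\sigma(1,1)\le\varepsilon$. For finite $A$, let $Q^*$ be a largest member of $\mathcal Q$ contained in $A$, if there is one. Let $Q=B_{2k}(z)\subseteq A$ be any other member. Both cubes contain $B_k$, and $Q^*$ extends beyond some face of $Q$. So at least $(2k+1)^{d-1}\ge k$ sites of $Q^*\setminus Q$ neighbour $Q$, and (7.1) applies. Thus $E[Y_0^A(1)^2]\le1+\varepsilon$ for all $A$, which is the hypothesis of Theorem 3.1(c).

However, if $A=B_{2k}$ with $k\ge k_0$ and $v\in B_k$, then $A-v\in\mathcal Q$, so $E[Y_v^A(1)^2]\ge1$. Therefore
$$|A|^{-1}\operatorname{Var}\sum_{v\in A}Y_v^A(1)\ge2^{-d}.$$
Let $A_k$ be a union of widely separated translates of $B_{2k}$. These sets satisfy (3.1), and the translates evolve independently. By the classical CLT, we can take so many translates that $U_k(1)$ is within Lévy distance $1/k$ of a centred normal law with variance at least $2^{-d}$. Since $\sigma(1,1)<2^{-d}$, the convergence $U_k\Rightarrow\Gamma$ fails. ∎
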